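\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{clm}{Claim}
\theoremstyle{definition}
\newtheorem*{prob}{Problem}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Wh}{Wh}
\newcommand{\pl}{\mathrm{PL}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title{On positive Ricci curvature on fake lens spaces and topological spherical space forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a fake lens space of dimension at least $11$ with fundamental group of odd order is homeomorphic to a manifold of positive Ricci curvature whenever it is normally cobordant to a linear lens space. We deduce that, in each dimension $2d-1\geq 11$, the same conclusion holds for every topological spherical space form whose fundamental group has order divisible only by large primes. If such a space form is smooth, it has positive Ricci curvature after connected sum with a homotopy sphere.
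\end{abstract}

\section{Introduction}

A basic test for a curvature condition is to ask which free actions of finite groups on spheres are compatible with it. A closed manifold is a \emph{topological spherical space form} if its universal cover is a homotopy sphere, and a \emph{fake lens space} if moreover its dimension is odd and its fundamental group is cyclic. Our subject is the following problem:

\begin{prob}
Which topological spherical space forms carry a metric of positive Ricci curvature?
\end{prob}

The linear space forms are the obvious examples. From dimension $5$ on they are a small minority, since each odd order $m>1$ occurs for infinitely many fake lens spaces of a given dimension \cite[14E]{Wal99}. For positive scalar curvature the problem is solved; see \cite{KS96,BGS97}. For positive Ricci curvature, the non-simply connected examples known to us come in special families. These include quotients of Brieskorn spheres \cite{Che73,BGN03,ST04}, of the Gromoll--Meyer sphere \cite{DP08}, and of boundaries of plumbings with involution \cite{Des25}. In the simply connected case, Wraith \cite{Wra97} treated the homotopy spheres which bound parallelizable manifolds, that is, those normally cobordant to the standard sphere.

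Our first result is the analogue of Wraith's theorem for cyclic groups of odd order:

\begin{thm}\label{thm:A}
Let $M$ be a fake lens space of dimension $2d-1\geq 11$ with fundamental group of odd order $m>1$.
\begin{enumerate}
\item If $M$ is normally cobordant to a linear lens space, then $M$ is homeomorphic to a smooth manifold of positive Ricci curvature.
\item In any case, $M$ is simple homotopy equivalent to infinitely many pairwise non-homeomorphic closed manifolds of positive Ricci curvature.
\end{enumerate}
\end{thm}

Combining this with the Lang--Weil estimate, we solve the problem up to homeomorphism in these dimensions, away from finitely many primes in each:

\begin{thm}\label{thm:B}
For every $d\geq 6$ there is a number $p(d)$ with the following property. Let $M$ be a topological spherical space form of dimension $2d-1$ such that all primes dividing $|\pi_1(M)|$ exceed $p(d)$. Then
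\begin{enumerate}
\item $M$ is homeomorphic to a smooth manifold of positive Ricci curvature;
\item if $M$ is smooth, there is a homotopy sphere $\Sigma$ such that $M\#\Sigma$ has a metric of positive Ricci curvature.
\end{enumerate}
\end{thm}

Thus every free topological action of such a group on $S^{2d-1}$ is conjugate to an isometric action on a Ricci positive homotopy sphere. The summand $\Sigma$ is needed in general: in dimension $8i+1$, the connected sum of a linear lens space of odd order with a homotopy sphere of nonzero $\alpha$-invariant has no metric of positive scalar curvature. We do not settle the remaining normal cobordism classes at small primes, groups of even order, or dimensions below $11$.

The proof moves the required surgeries into the branch locus of a branched $S^3$-bundle. Branched Hopf fibrations are the device of Cappell and Weinberger \cite{CW87} for periodicity in surgery theory; see \cite{CM11} for the quaternionic case. Our geometric input is that the branch locus need not satisfy any curvature condition. The use of a small, concavely warped fiber goes back to Sha and Yang \cite{SY91}, and warping functions $r^\alpha$ were used to create cone points by Hupp, Naber and Wang \cite{HNW25}. Congruences like those in Section~\ref{sec:large} were studied for stably parallelizable lens spaces in \cite{EMSS77}.

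Section~\ref{sec:prelim} collects the results that we quote. In Section~\ref{sec:examples} we construct a family of Ricci positive manifolds from branched $S^3$-bundles. In Section~\ref{sec:proofA} we find the fake lens spaces of Theorem~\ref{thm:A} in this family. Theorem~\ref{thm:B} is deduced in Section~\ref{sec:large}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $\Gamma=\Z_m$ with $m$ odd, $\Lambda=\Z[\Gamma]$, and $d\geq 6$.

\subsection{Fake lens spaces}

Fake lens spaces have dimension $2d-1$ and are polarized: they come with an orientation and an identification of $\pi_1$ with $\Gamma$. Since $m$ is odd, each has a unique PL structure \cite{KS77}. The linear lens space with weights $q_i\in\Z_m^\times$ is denoted by $L(q_1,\dots,q_d)$. Its total Pontryagin class is $\prod(1+q_i^2x^2)$, where $x$ is pulled back from a fixed generator of $H^2(\Gamma;\Z)$.

A fake lens space $M$ has a Reidemeister torsion $\Delta(M)$, which is a unit of $\mathbb{Q}[\Gamma]/(\sum_{g\in\Gamma}g)$ taken modulo $\pm\Gamma$. It also has a $\rho$-invariant $\rho(M)$, defined by the $\Gamma$-signature.

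\begin{thm}[{\cite[14E]{Wal99}, see also \cite{MW11}}]\label{thm:wall}
\leavevmode
\begin{enumerate}
\item The polarized homotopy type of $M$ is determined by the image of $[M]$ in $H_{2d-1}(\Gamma)$. There is $\kappa\in\Z_m^\times$ such that $M\simeq L(q_1,\dots,q_d)$ whenever $q_1\cdots q_d=\kappa$.
\item Two fake lens spaces with the same $\Delta$ and $\rho$ are PL-homeomorphic.
\end{enumerate}
\end{thm}

Let $W$ be an oriented PL cobordism from a fake lens space $L$ to a manifold $M$, such that both inclusions induce isomorphisms on $\pi_1$. Suppose that $H_*(\widetilde W,\widetilde L)$ is concentrated in degree $d$ and has a $\Lambda$-basis for which the Whitehead torsion of $(W,L)$ vanishes. Let $\lambda$ be the matrix, in this basis, of the intersection form on $H_d(\widetilde W)\cong H_d(\widetilde W,\widetilde L)$. We then call $W$ a \emph{cobordism with matrix $\lambda$}.

\begin{lem}\label{lem:invariants}
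If $\lambda$ is invertible, then $M$ is a fake lens space homotopy equivalent to $L$. Its PL-homeomorphism type depends only on $L$ and $\lambda$.
\end{lem}

\begin{proof}
By duality, $H_*(\widetilde W,\widetilde M)$ is concentrated in degree $d$, and $(W,M)$ has zero torsion for the dual basis \cite{Mil66}. The map $H_d(\widetilde W)\to H_d(\widetilde W,\widetilde M)$ has matrix $\lambda$, so $\widetilde M$ is a homotopy sphere. Computing the Reidemeister torsion of $W$ from its two ends, and using the definition of $\rho$, we get
\begin{equation}\label{eq:invariants}
\Delta(M)=\Delta(L)(\det\lambda)^{\pm1},\qquad \rho(M)=\rho(L)\pm\operatorname{sign}_\Gamma(\lambda).
\end{equation}
The signs depend only on conventions and on $d$. Since $[L]$ and $[M]$ agree in $H_{2d-1}(\Gamma)$, Theorem~\ref{thm:wall} gives both assertions.
\end{proof}

\subsection{Surgery and smoothing theory}\label{sec:surgery}

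A square matrix over $\Lambda$ is \emph{even} if it has the form $A+(-1)^dA^*$. We say that $M$ is \emph{normally cobordant} to $L$ if some homotopy equivalence $M\to L$ has trivial normal invariant in $[L,G/\pl]$. We need the following facts.

\begin{enumerate}
\item If $M$ is normally cobordant to $L$, there is a cobordism from $L$ to $M$ with an invertible even matrix. It is obtained from a normal cobordism by surgery below the middle dimension and stabilization \cite[Chapter 5]{Wal99}.
\item The determinant is injective on $\Wh(\Gamma)$, and the involution on $\Wh(\Gamma)$ is trivial \cite{Oli88}. Moreover $L^s_{2d-1}(\Lambda)=0$ \cite{Bak75}. If $m>1$, the $\Gamma$-signature takes infinitely many values on $L^s_{2d}(\Lambda)$ modulo the regular representation \cite[13A]{Wal99}.
\item The groups $\pi_i(G)$ and $\pi_i(\pl/O)$ are finite, and $\pi_i(G/\pl)=0$ for odd $i$. The obstructions to smoothing a PL manifold $X$ lie in the groups $H^{i+1}(X;\pi_i(\pl/O))$. If $X$ is smooth, its smoothings are classified by $[X,\pl/O]$ \cite{HM74}.
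\item Let a stable vector bundle be trivialized over the $(4i-1)$-skeleton, with obstruction class $o$ in degree $4i$. Then its Pontryagin class is $p_i=\pm a_i(2i-1)!\,o$, where $a_i\in\{1,2\}$ \cite{Ker59}.
\end{enumerate}

\subsection{Ricci curvature}

We write $ds_n^2$ for the unit round metric on $S^n$. For a metric $g$, a function $w>0$ and an integer $s\geq1$, the Bakry--\'Emery tensor is
\[
\Ric_s(g,w)=\Ric(g)-s\,\frac{\Hess w}{w}.
\]
Suppose that $g=dr^2+\sum\phi_i(r)^2g_i$, where $g_i$ is a metric on a manifold $F_i$ of dimension $n_i$, and that $w=w(r)$. Then $\Ric_s(g,w)$ is block diagonal. Its values on $\partial_r$ and on a unit vector $V$ tangent to $F_i$ are, respectively,
\begin{equation}\label{eq:warped}
\begin{gathered}
-\sum_l n_l\frac{\phi_l''}{\phi_l}-s\frac{w''}{w},\\
\Ric(g_i)(V,V)-\frac{\phi_i''}{\phi_i}-\frac{\phi_i'}{\phi_i}\Bigl(\sum_l n_l\frac{\phi_l'}{\phi_l}-\frac{\phi_i'}{\phi_i}+s\frac{w'}{w}\Bigr).
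\end{gathered}
\end{equation}
For $w=1$ these are the Ricci curvatures.

The same formulas apply when two factors $h^2ds_4^2+\phi^2ds_3^2$ are twisted by the standard connection of the Hopf bundle $S^7\to S^4$. In that case one adds
\begin{equation}\label{eq:hopf}
-\frac{3\phi^2}{8h^4}\ \text{ along }S^4,\qquad \frac{\phi^2}{4h^4}\ \text{ along }S^3
\end{equation}
(cf.\ \cite[Chapter 9]{Bes87}). The slice $S^7$ is round of radius $\phi$ when $\phi=2h$.

\begin{lem}[{cf.\ \cite{Bes87,Lot03}}]\label{lem:fiber}
Let $(\Omega,g)$ be compact with $\Ric_s(g,w)>0$. Consider a bundle with connection over $\Omega$ whose structure group acts isometrically on a closed Ricci positive fiber $(F^s,g_F)$. Then the submersion metric $g+\epsilon^2w^2g_F$ is Ricci positive for all small $\epsilon>0$.
\end{lem}

Indeed, by O'Neill's formulas the horizontal block of the Ricci tensor tends to $\Ric_s(g,w)$, the mixed block stays bounded, and the vertical block is at least a positive multiple of $\epsilon^{-2}$.

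Second fundamental forms are taken with the sign for which a Euclidean ball has positive principal curvatures.

\begin{thm}[{Perelman \cite{Per97}, see \cite[Theorem A]{RW23}}]\label{thm:glue}
Glue two Ricci positive manifolds by an isometry between compact boundary components. If the sum of the second fundamental forms is positive semi-definite, the metric can be smoothed to a Ricci positive one in an arbitrarily small neighborhood of the gluing locus.
\end{thm}

A compact manifold will be called \emph{convex} if it is Ricci positive and its boundary has positive definite second fundamental form. A semi-definite form can be made definite without changing the boundary metric or losing $\Ric>0$. To do so, multiply the metric by $e^{2\eta\chi}$, where $\chi$ vanishes on the boundary with positive outward derivative and $\eta>0$ is small.

\section{Examples: branched $S^3$-bundles}\label{sec:examples}

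Let $\mu:\HH^2\to\R\oplus\HH=\R^5$ be the Hopf map $\mu(u,v)=(|u|^2-|v|^2,2u\bar v)$. For a smooth map $f:B\to\R^5$ with regular value $0$, put
\[
X_f=\{(b,z)\in B\times\HH^2\mid f(b)=\mu(z)\},\qquad Y=f^{-1}(0).
\]
Then $X_f$ is a smooth manifold. Over $B\setminus Y$ it is the pullback of the Hopf bundle by $f/|f|$. The submanifold $Y$ has a neighborhood $Y\times D^5$ on which $f$ is the projection, and the part of $X_f$ over it is $Y\times D^8$.

Fix a linear lens space $L=L(q_1,\dots,q_d)$. Put $K=L(q_1,q_2)$ and $j=2d-4$. The disk bundle $(S^3\times D^j)/\Gamma$ over $K$ is trivial, because $H^1(K;\Z_2)$, $H^2(K;\Z_2)$ and $\pi_2(SO(j))$ vanish. Hence
\[
L=Z\cup(K\times D^j),\qquad Z=(D^4\times S^{j-1})/\Gamma.
\]
Let $N=S^{j-3}\subset\R^{j-7}\times\R^5$, and let $y:N\to\R^5$ be the projection. Then
\[
X_y=\{(x,z)\in\R^{j-7}\times\HH^2\mid |x|^2+|z|^4=1\}\cong S^j.
\]
Choose a small round ball $D\subset N$ inside $\{|y|>1/2\}$, identify the part of $X_y$ over it with $D\times S^3$, and choose a ball $D^j$ in the interior of $D\times S^3$. Set
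\[
Z'=Z\cup K\times\bigl((D\times S^3)\setminus\Int D^j\bigr),\qquad \partial Z'=K\times\partial D\times S^3.
\]

From now on $B=K\times N$ and $U=\{|y|<1/2\}\subset B$. We write $f_0$ for $y$ regarded as a map on $B$. Call $f:B\to\R^5$ \emph{admissible} if $0$ is a regular value and $f=f_0$ outside a compact subset of $U$. For such $f$ define
\[
M_f=\bigl(X_f\setminus(K\times\Int D\times S^3)\bigr)\cup Z'.
\]
The complement of a ball in $S^j$ is a ball, so $M_{f_0}\cong L$. By Ehresmann's theorem, a homotopy through admissible maps does not change the diffeomorphism type of $M_f$.

\begin{thm}\label{thm:Mf}
For every admissible $f$, the manifold $M_f$ has a metric of positive Ricci curvature.
\end{thm}

The proof uses two lemmas. The first creates a sharp edge along an arbitrary framed submanifold, at the cost of a weight $w$.

\begin{lem}\label{lem:edge}
Let $g$ be a Ricci positive metric on a neighborhood of $Y\times0$ in $Y\times\R^n$, where $Y$ is closed and $n\geq3$. Suppose that $g$ agrees at the points of $Y\times 0$ with the product $G_0=g_Y+dr^2+r^2ds_{n-1}^2$. Let $s\geq1$ and $0<c<1$. Then on the complement of $Y\times0$ there are a metric $\tilde g$ and a function $w>0$ such that
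\begin{enumerate}
\item $\Ric_s(\tilde g,w)>0$;
\item $(\tilde g,w)=(g,1)$ outside a prescribed neighborhood of $Y\times 0$;
\item for some $t,\alpha\in(0,1/2]$ and all small $r$,
\[
\tilde g=dr^2+c^2r^2ds_{n-1}^2+\psi^2g_Y,\qquad \psi=1-t\sqrt r,\qquad w=r^\alpha.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Let $\ell=\dim Y$, $0<t\leq\min(1/2,1-c)$ and $\alpha=t/s$. For a constant $a\in[c,1-t]$, consider
\[
G=dr^2+a^2r^2ds_{n-1}^2+\psi^2g_Y.
\]
By \eqref{eq:warped}, the tensor $\Ric_s(G,r^\alpha)-\Ric(G_0)$ has the following eigenvalues along $\partial_r$, $S^{n-1}$ and $Y$:
\begin{equation}\label{eq:gain}
\begin{aligned}
\frac{t(1-\alpha)}{r^2}-\frac{\ell t}{4\psi r^{3/2}}&\geq\frac{t}{4r^2},\\
\frac{(n-2)(a^{-2}-1)-t}{r^2}+\frac{\ell t}{2\psi r^{3/2}}&\geq\frac{t}{r^2},\\
\frac{t(2n-3+2t)}{4\psi r^{3/2}}-\frac{(\ell-1)t^2}{4\psi^2r}&\geq\frac{t}{2r^{3/2}}.
\end{aligned}
\end{equation}
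The inequalities hold for $r\leq r_0$, with $r_0$ independent of $t$ and $a$. In the second we used $a^{-2}-1\geq2t$. We pass from $g$ to this model in three steps.

1. Take $a=1-t$ and write $g=G_0+e$, where the smooth tensor $e$ vanishes along $Y$. Near a point with $r=\varrho$, use a chart from a fixed finite atlas of $Y$ together with the coordinates of $\R^n$. Dilate these coordinates by $1/\varrho$ and multiply all metrics by $\varrho^{-2}$. The $2$-jet of $e$ is then $O(\varrho)$. The $2$-jet of $G-G_0$ and the first two derivatives of $\log r^\alpha$ are $O(t)$. The tensor $\Ric_s$ is a smooth function of these jets, and they range over a compact set on which the metrics are positive definite. Its mixed second difference is therefore $O(\varrho t)$. Scaling back gives
\begin{equation}\label{eq:difference}
\Ric_s(G+e,r^\alpha)=\Ric(g)+\bigl(\Ric_s(G,r^\alpha)-\Ric(G_0)\bigr)+O(t/r),
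\end{equation}
uniformly in $t$. By \eqref{eq:gain}, the term in parentheses dominates the error for $r\leq r_1$, where $r_1$ does not depend on $t$.

Shrink $r_1$ if necessary, and choose a cutoff $\chi$ which is supported in the prescribed neighborhood and equals $1$ for $r\leq r_1$. Put
\[
\tilde g=g+\chi(G-G_0),\qquad w=r^{\chi\alpha}.
\]
Then $\Ric_s(\tilde g,w)>0$ for $r\leq r_1$. On $\{r\geq r_1\}$ the pair $(\tilde g,w)$ tends to $(g,1)$ in $C^2$ as $t\to0$. So we can fix $t$ with $\Ric_s(\tilde g,w)>0$ everywhere.

2. Let $\chi_0$ be a cutoff which is $0$ on $[0,1]$ and $1$ on $[2,\infty)$. For $r_2<r_1/2$, replace $e$ by $e'=\chi_0(r/r_2)e$. The rescaled $2$-jet of $e'$ is still $O(\varrho)$, uniformly in $r_2$. Hence
\[
\Ric_s(G+e',r^\alpha)=\Ric_s(G,r^\alpha)+O(1/r).
\]
Since $\Ric(G_0)$ is bounded, \eqref{eq:gain} shows that this is positive for $r\leq2r_2$ once $r_2$ is small. Now $\tilde g=G$ for $r\leq r_2$. We also take $r_2$ so small that $|\Ric(G_0)|<t/(4r^{3/2})$ there, measured with $G$.

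3. Replace the constant $a$ by a function $a(\log r)\in[c,1-t]$, which equals $1-t$ for $r\geq r_2/2$ and $c$ for small $r$. We can arrange $|a'|,|a''|\leq\eta$ for any given $\eta>0$. By \eqref{eq:warped}, the first two expressions in \eqref{eq:gain} change by $O(\eta r^{-2})$ and the third by $O(\eta r^{-3/2})$. Positivity is therefore preserved for small $\eta$.
\end{proof}

The second lemma fills in such an edge when $Y$ is a point.

\begin{lem}\label{lem:fill}
Let $Q$ be convex, with boundary isometric to a Ricci positive product $(S^{n-1}\times F_1\times F_2,\,ds_{n-1}^2+g_1+g_2)$. Here $F_1$ may be a point, but $F_2$ may not. Then there is $c\in(0,1)$ with the following property. For all $\alpha\in(0,1)$, $r_0>0$ and $0<\epsilon<\delta<cr_0^{1-\alpha}$, the manifold $Q$ has a Ricci positive metric which near the boundary $\{r=r_0\}$ is
\[
dr^2+c^2r^2ds_{n-1}^2+\delta^2r^{2\alpha}g_1+\epsilon^2r^{2\alpha}g_2,\qquad r\leq r_0.
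\]
\end{lem}

\begin{proof}
Define $r_\epsilon<r_0$ by $\epsilon r_\epsilon^\alpha=cr_\epsilon$. On $[r_\epsilon,r_0]\times\partial Q$ use the warping functions
\[
\phi_0=cr,\qquad\phi_1=\min(cr,\delta r^\alpha),\qquad\phi_2=\epsilon r^\alpha.
\]
They are concave, $\phi_2''<0$, and they satisfy $\phi_i\leq cr$ and $0<\phi_i'/\phi_i\leq1/r$. Let $b>0$ be a lower bound for the Ricci curvature of $\partial Q$. Away from the corner of $\phi_1$, formula \eqref{eq:warped} shows that the radial Ricci curvature is positive and that the others are at least $(b/c^2-\dim Q)/r^2$. Choose $c$ so that this is positive, and so that $c$ is smaller than all principal curvatures of $\partial Q$.

At the corner $\phi_1'$ decreases, so Theorem~\ref{thm:glue} applies there. The slice $\{r=r_\epsilon\}$ is $\partial Q$ scaled by $cr_\epsilon$. After the same scaling, $Q$ has principal curvatures greater than $1/r_\epsilon\geq\phi_i'/\phi_i$. So Theorem~\ref{thm:glue} allows us to glue it in.
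\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Mf}]
We first treat the part of $M_f$ which does not depend on $f$.

\begin{clm}
$Z'$ has a convex metric whose boundary is a product of metrics of constant positive curvature on $\partial D$, $K$ and $S^3$.
\end{clm}

\begin{proof}
Away from its core $S^{j-1}/\Gamma$, the manifold $Z$ is an $S^{j-1}$-bundle over $(0,\pi/4]\times K$. Give this base the metric $dr^2+\sin^2(r)\,g_K$, where $g_K$ has curvature $1$. Choose an orthogonal connection which is the given flat one for small $r$, and the product connection of $\partial Z=K\times S^{j-1}$ near $r=\pi/4$. With small round fibers of constant radius, the submersion metric is Ricci positive by Lemma~\ref{lem:fiber}, and it extends smoothly over the core. The boundary is a product, with semi-definite second fundamental form. Thus $Z$ can be made convex.

Now give $D\times S^3$ the product of the round metrics. Apply Lemma~\ref{lem:edge} at the center of $D^j$, with $s=3$ and with the constant $c$ of Lemma~\ref{lem:fill} for $Q=Z$ and $F_2=K$. (We rescale $Z$ so that $S^{j-1}$ has radius $1$.) For small $\epsilon$, the warped product with fiber $(K,\epsilon^2w^2g_K)$ is Ricci positive over the complement of a small ball, and it extends over $Z$ by Lemma~\ref{lem:fill}. Near $\partial Z'$ the metric is a product of $K$, $D$ and $S^3$. Hence $Z'$ can be made convex.
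\end{proof}

Rescale $Z'$ so that $\partial D$ has radius $1$, and let $g_1$ be the resulting metric on $K$. Let $c$ be the constant of Lemma~\ref{lem:fill} for $Q=Z'$, $F_1=K$ and $F_2=S^3$. Apply Lemma~\ref{lem:edge} to the round sphere $N$ at the center of $D$, with this $c$, with $s=6$, and with support in $\Int D$. We get a pair $(g_N,w_1)$ which has the form (3) of that lemma on $\{r\leq 2r_0\}$, for some $r_0$. On $B_0=K\times(N\setminus\{r<r_0\})$ put
\[
g=g_N+\delta^2w_1^2g_1.
\]
The tensor $\Ric_3(g,w_1)$ is block diagonal. Along $N$ it equals $\Ric_6(g_N,w_1)>0$, and along $K$ it is positive for small $\delta$. Fix such a $\delta$, small enough also for Lemma~\ref{lem:fill}.

On $U$ we have $w_1=1$ and $\Ric(g)>0$. Identify a neighborhood of $Y=f^{-1}(0)$ with one of $Y\times0$ in $Y\times\R^5$, using $f$ and the nearest point projection. We may assume that $df$ is an isometry on the normal spaces of $Y$. Indeed, we can multiply $f$ by a positive definite matrix function which is $(df\,df^*)^{-1/2}$ on $Y$ and the identity away from $Y$, and this changes $f$ by an admissible homotopy. Apply Lemma~\ref{lem:edge} along $Y$ with $s=3$, $c=1/4$ and support in $U$. Multiplying the new weight by $w_1$, we obtain a pair $(\tilde g,w)$ on $B_0\setminus Y$ with $\Ric_3(\tilde g,w)>0$.

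Choose a connection on the principal $S^3$-bundle over $B_0\setminus Y$ which is the product connection near $\partial B_0$ and is pulled back from the standard Hopf connection near $Y$. Consider the metric
\[
g_\epsilon=\tilde g+\epsilon^2w^2ds_3^2.
\]
For small $\epsilon$ it is Ricci positive outside any fixed neighborhood of $Y$, by Lemma~\ref{lem:fiber}. It extends over $Z'$ by Lemma~\ref{lem:fill}.

It remains to treat a neighborhood of $Y$ on which $(\tilde g,w)$ has the form (3). From now on $r=|f|$, and $t,\alpha,\psi$ refer to this neighborhood. There $g_\epsilon$ has the warping functions $h=r/4$ on $S^4$, $\phi=\epsilon r^\alpha$ on $S^3$, and $\psi$ on $Y$. Define $r_\epsilon$ by $\phi(r_\epsilon)=r_\epsilon/2$. Then $r_\epsilon\to0$ as $\epsilon\to 0$, and $\phi\leq r/2$ for $r\geq r_\epsilon$.

Along $\partial_r$ and $Y$, the Ricci tensor of $g_\epsilon$ equals $\Ric_3(\tilde g,w)$. For $r\geq r_\epsilon$, formulas \eqref{eq:warped} and \eqref{eq:hopf} together with $\psi'<0$ give the lower bounds
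\[
\frac{45-3\alpha-24}{r^2}>0\ \text{ along }S^4,\qquad\frac{8-3\alpha-3\alpha^2}{r^2}>0\ \text{ along }S^3.
\]
So $g_\epsilon$ is Ricci positive on $\{r\geq r_\epsilon\}$. The boundary $\{r=r_\epsilon\}$ is the product of $(Y,\psi(r_\epsilon)^2g_Y)$ and a round $S^7$ of radius $r_\epsilon/2$. Its principal curvatures are at least $-1/r_\epsilon$ along $S^7$ and at least $t/(2\sqrt{r_\epsilon})$ along $Y$.

To close up, put $R=r_\epsilon/\sqrt2$ and $\sigma_0=\pi R/4$, and choose $A>0$ with $\Ric(g_Y)>-Ag_Y$. Give $Y\times D^8$ the metric
\[
d\sigma^2+R^2\sin^2(\sigma/R)\,ds_7^2+\theta(\sigma)^2g_Y,\qquad\theta(\sigma)=\psi(r_\epsilon)+A(\sigma_0^2-\sigma^2),
\]
where $0\leq\sigma\leq\sigma_0$. As $\theta',\theta''\leq0$, its Ricci curvature is at least $7/R^2$ along $D^8$. As $\epsilon\to0$ we have $\theta\to1$ and $\theta'\to0$, while $\theta''=-2A$. So the Ricci curvature is at least $A-o(1)$ along $Y$.

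The boundary is isometric to $\{r=r_\epsilon\}$ by the identity of $Y\times S^7$. Its principal curvatures are $\sqrt2/r_\epsilon$ along $S^7$ and $O(r_\epsilon)$ along $Y$. For small $\epsilon$ the sum of the two second fundamental forms is therefore positive. Theorem~\ref{thm:glue} now yields a Ricci positive metric on $M_f$.
\end{proof}

\section{Proof of Theorem~\ref{thm:A}}\label{sec:proofA}

\subsection{Realization of intersection forms}

We keep the notation of Section~\ref{sec:examples}.

\begin{prop}\label{prop:realize}
For every even matrix $\lambda$ over $\Lambda$, there are an admissible map $f$ and a cobordism with matrix $\lambda$ from $L$ to $M_f$.
\end{prop}

\begin{proof}
Put $k=d-4\geq2$ and $Y_0=f_0^{-1}(0)=K\times S^{2d-12}$. Then $\dim Y_0=2k-1$, and each component of $Y_0$ has fundamental group $\Gamma$. We identify $U$ with $Y_0\times\{|y|<1/2\}$, so that $f_0$ is the projection.

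We first realize $\lambda$ in dimension $2k$, by Wall's construction \cite[proof of Theorem 5.8]{Wal99}. Note that $(-1)^k=(-1)^d$. Start with trivial framed $(k-1)$-spheres in one component of $Y_0$, and move them by regular homotopies whose intersections and self-intersections are prescribed by $\lambda$. This part of the construction needs only $k\geq2$. Capping off the tracks, we get immersions
\[
(p_i,h_i):D^k\times D^k\to Y_0\times[0,1/4]
\]
which meet $Y_0\times0$ transversely in disjoint embeddings of $S^{k-1}\times D^k$. Let $P$ be the trace of the surgeries on these embeddings. The core of the $i$-th handle and a copy of the $i$-th immersed disk form an immersed sphere $S_i$ in $P$. These spheres have intersection matrix $\lambda$.

Next we write $P$ as a zero set. Use coordinates $(a,b)$ on $D^k\times D^k$, and extend the immersions slightly across $|a|=1$. Then $h_i$ is a positive function times $1-|a|^2$. The disks $\{b=0\}$ have finitely many double points. Choose small real functions $\beta_i(a)$, supported in $|a|<1$, which take different values at the two preimages of each double point. The maps
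\[
(a,b,y')\mapsto\bigl(p_i(a,b),\,h_i(a,b),\,y'+\beta_i(a)\bigr)\in Y_0\times\R\times\HH
\]
are local diffeomorphisms, and together they are injective on the disks $\{|a|\leq1,\ b=0,\ y'=0\}$. So they define disjoint charts of $U$ around these disks.

In each chart, use a cutoff to deform $f_0$ linearly to $(1-|a|^2,y')$ on a smaller neighborhood of the disk. The first component remains a positive multiple of $1-|a|^2$, and the second remains $y'$ near $|a|=1$. This is therefore an admissible homotopy with constant zero set. Denote it by $F_\tau$, $-1\leq\tau\leq0$. Continue it for $0\leq\tau\leq2$ by
\[
F_\tau=\bigl(1-|a|^2-\tau\chi_1(a)\chi_2(|b|^2)\chi_3(y'),\ y'\bigr).
\]
Here the $\chi_l$ are nonnegative cutoffs whose product is supported in the smaller neighborhood. We require $\chi_1=1$ for $|a|\leq1$, $\chi_3=1$ near $0$, $\chi_2(0)=1$, and $\chi_2'<0$ wherever $\chi_2>0$.

Put $I=[-1,2]$. The map $F:B\times I\to\R^5$ has $0$ as a regular value. For $\tau\geq0$ its zero set is given in the charts by $y'=0$ and $1-|a|^2=\tau\chi_2(|b|^2)$, which is the standard model of a surgery. Hence $F^{-1}(0)=P$, and $f=F_2$ is admissible. The two hemispheres of $S_i$ have the same projection to $Y_0$, so $S_i$ is null-homotopic in $U\times I$.

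Let $W$ be obtained from $X_F$ by replacing $K\times D\times S^3\times I$ with $Z'\times I$. It is a cobordism from $L$ to $M_f$. Since $\mu$ is a submersion away from $0$, the function $\tau$ on $W$ has exactly one critical point over each chart. Near that point $(a,b,u,v)$ are coordinates on $W$, and
\[
\tau=\frac{1-|a|^2-|u|^2+|v|^2}{\chi_2(|b|^2)}.
\]
Thus $W$ is obtained from $L\times I$ by attaching handles of index $k+4=d$, with cocores $C_i=\{a=0,\ u=0\}$. The handles give a basis of $H_d(\widetilde W,\widetilde L)$ with zero torsion. Orient $W$ so that its orientation near $P$ is that of $P\times\HH^2$.

\begin{clm}
The intersection matrix of $W$ in the handle basis is $\lambda$.
\end{clm}

\begin{proof}
Choose a tubular neighborhood $P\times D^5$ on which $F$ is the projection. For $e\in S^4$, the set $\ell_e=\mu^{-1}([0,\infty)e)$ is a quaternionic line. For $e\neq e'$ we have $\ell_e\oplus\ell_{e'}=\HH^2$ as oriented spaces.

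Extend $S_i$ to a smooth map $E_i:D^{k+1}\to U\times I$ which near the boundary runs along the rays in direction $e$, and which is transverse to $P$ in the interior. Then
\[
\widehat E_i=\{(\xi,z)\in D^{k+1}\times\HH^2\mid F(E_i(\xi))=\mu(z)\}
\]
is a closed orientable $d$-manifold with a map to $W$. Near $S_i$ it is $S_i\times\ell_e\subset P\times\HH^2$, and we orient it accordingly. A lift of $S_i$ to the $\Gamma$-cover determines lifts of $E_i$ and $\widehat E_i$. In the same way construct $\widehat E_i'$ from a generic translate $S_i'$ of $S_i$ and a direction $e'$. We take $e$, $e'$ and $e''=(-1,0)$ distinct.

Since $2(k+1)<2k+5=\dim(U\times I)$, general position makes the interiors of $E_i$ and $E_l'$ disjoint. Each interior meets $P$ in dimension $k-4$, so it also misses the boundary of the other disk. Therefore $\widehat E_i$ and $\widehat E_l'$ meet exactly at the points of $S_i\cap S_l'$. These intersections are transverse, and they have the same signs and group elements as in $P$. Hence $\widehat E_i\cdot\widehat E_l'=\lambda_{il}$.

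The cocore $C_l$ lies over a set of dimension $k+1$ on which $F\in[0,\infty)e''$. It meets $P$ in the cocore of the $l$-th handle of $P$, with normal space $\ell_{e''}$ in $C_l$. The same argument gives $\widehat E_i\cdot C_l=\widehat E_i'\cdot C_l=\delta_{il}$. So $\widehat E_i$ and $\widehat E_i'$ both represent the $i$-th handle.
\end{proof}

We may orient $Y_0$ at the outset so that this orientation of $W$ is compatible with that of $L$. This proves the proposition.
\end{proof}

\subsection{Identification up to homeomorphism and simple homotopy equivalence}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
1. Suppose that $M$ is normally cobordant to a linear lens space $L$. By fact 1 of Subsection~\ref{sec:surgery}, there is a cobordism from $L$ to $M$ with an invertible even matrix $\lambda$. Proposition~\ref{prop:realize} gives a cobordism with the same matrix from $L$ to some $M_f$. By Lemma~\ref{lem:invariants}, $M$ is PL-homeomorphic to $M_f$, which is Ricci positive by Theorem~\ref{thm:Mf}.

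2. Choose a linear lens space $L$ homotopy equivalent to $M$. Then $\Delta(M)/\Delta(L)$ is the determinant of an element of $\Wh(\Gamma)$. By fact 2, the Rothenberg sequence reads
\[
L^h_{2d}(\Lambda)\to\Wh(\Gamma)/2\Wh(\Gamma)\to L^s_{2d-1}(\Lambda)=0.
\]
A change of basis alters the torsion of a form by an arbitrary element of $2\Wh(\Gamma)$. So every element of $\Wh(\Gamma)$ is the torsion of an invertible even matrix.

By \eqref{eq:invariants} and Proposition~\ref{prop:realize}, we can therefore choose $\lambda$ and $f$ with $M_f\simeq M$ and $\Delta(M_f)=\Delta(M)$. This homotopy equivalence is simple, because the determinant is injective on $\Wh(\Gamma)$. Adding simple forms to $\lambda$ preserves $\Delta(M_f)$ and gives infinitely many values of $\rho(M_f)$. Each manifold has only finitely many polarizations, so we obtain infinitely many homeomorphism types. All of them are Ricci positive by Theorem~\ref{thm:Mf}.
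\end{proof}

\section{Space forms whose order has only large prime factors}\label{sec:large}

In this section we prove Theorem~\ref{thm:B}. The point is that, at large primes, linear lens spaces realize every combination of a homotopy type and Pontryagin classes. Put $l=\lfloor(d-1)/2\rfloor$.

\begin{lem}\label{lem:weights}
There is a number $p_0(d)$ with the following property. If all primes dividing $m$ exceed $p_0(d)$, then for all $c_1,\dots,c_l\in\Z_m$ and $\kappa\in\Z_m^\times$ there are $q_1,\dots,q_d\in\Z_m^\times$ with
\[
q_1\cdots q_d=\kappa,\qquad\prod_{i=1}^d(1+q_i^2T)\equiv1+c_1T+\dots+c_lT^l\mod T^{l+1}.
\]
\end{lem}

\begin{proof}
Take $p_0(d)\geq d$. By Newton's identities the conditions are equivalent to a system
\begin{equation}\label{eq:system}
x_1\cdots x_d=\kappa,\qquad x_1^{2\nu}+\dots+x_d^{2\nu}=b_\nu\quad(1\leq\nu\leq l).
\end{equation}
By the Chinese remainder theorem and Hensel's lemma, it suffices to find, for each prime $p$ dividing $m$, a solution over $\F_p$ at which the Jacobian has rank $l+1$. Let $V\subset\mathbb{P}^d$ be defined by homogenizing \eqref{eq:system}, and put $n=d-l-1\geq3$.

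\begin{clm}
$V$ is geometrically irreducible of dimension $n$. The number of its affine singular points is bounded in terms of $d$.
\end{clm}

\begin{proof}
We work over $\overline{\F}_p$. For a point $(x_1,\dots,x_d)$, let $z_1,\dots,z_e$ be the distinct nonzero values among the $x_i^2$. Their multiplicities $m_1,\dots,m_e$ are nonzero modulo $p$.

At a point at infinity we have $\sum m_iz_i^\nu=0$ for $1\leq\nu\leq l$. Vandermonde's determinant shows that $e>l$. Hence the $l$ power sums have independent differentials in the nonzero coordinates. At least one $x_i$ vanishes at such a point, so the part at infinity has dimension at most $n-1$. Therefore $V$ is a complete intersection of dimension $n$. If exactly one $x_i$ vanishes, the differential of the first equation is a nonzero multiple of $dx_i$, and $V$ is smooth at that point. The points where two of the $x_i$ vanish form a set of dimension at most $n-2$.

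At an affine point all $x_i$ are nonzero. After scaling rows and columns, the Jacobian becomes $(x_i^{2\nu})_{0\leq\nu\leq l}$. It has rank $l+1$ unless $e\leq l$. In that case $(z_1,\dots,z_e)$ is a nondegenerate solution of the equations $\sum m_iz_i^\nu=b_\nu$, $1\leq\nu\leq e$. B\'ezout's theorem bounds the number of such points in terms of $d$.

Thus $V$ is a complete intersection which is smooth in codimension one, and so it is normal. A complete intersection of positive dimension is connected. Hence $V$ is irreducible.
\end{proof}

By the Lang--Weil estimate \cite{LW54}, $V$ has at least $p^n-Cp^{n-1/2}$ points over $\F_p$. The constant $C$ depends only on the dimension, degree and ambient dimension of $V$, hence only on $d$. At most $C'p^{n-1}$ of these points are singular or at infinity, where $C'$ also depends only on $d$. For large $p$ a smooth affine point remains.
\end{proof}

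\begin{proof}[Proof of Theorem~\ref{thm:B}]
Choose $p(d)\geq\max(d,p_0(d))$ at least as large as every prime dividing $|\pi_i(G)|$ or $|\pi_i(\pl/O)|$ for some $1\leq i\leq2d-2$. If $M$ is simply connected, it is a homotopy sphere and both statements are clear. So assume that it is not.

We first observe that $\pi_1(M)$ is cyclic. It has odd order and periodic cohomology of period dividing $2d$, so every Sylow subgroup $S$ is cyclic. By \cite{Swa60}, the index of the centralizer of $S$ in its normalizer divides $d$. This index also divides $|\pi_1(M)|$, so it is $1$. By Burnside's theorem every Sylow subgroup has a normal complement. Hence $\pi_1(M)$ is nilpotent, and therefore cyclic. Let $m$ be its order.

Let $M^\circ$ be the complement of an open ball in $M$. It has the homotopy type of a $(2d-2)$-complex, and its reduced homology is annihilated by $m$. By the choice of $p(d)$ and fact 3 of Subsection~\ref{sec:surgery}, $M^\circ$ is smoothable, and
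\begin{equation}\label{eq:vanish}
[M^\circ,G]=0,\qquad[M^\circ,\pl/O]=0
\end{equation}
for based homotopy classes. Write the Pontryagin class of a smoothing as $1+\sum_{i\leq l}c_ix^{2i}$, and take $\kappa$ from Theorem~\ref{thm:wall}. Lemma~\ref{lem:weights} provides a linear lens space $L$ and a homotopy equivalence $h:M\to L$ which preserves $x$ and the Pontryagin classes.

The map $h$ identifies $M^\circ$ with $L^\circ$ up to homotopy. Let $\xi$ be the difference of their stable tangent bundles. There is no $2$-torsion in the cohomology, so all Pontryagin classes of $\xi$ in positive degree vanish. The obstructions to trivializing $\xi$ which have $\Z_2$-coefficients lie in zero groups. Those in $H^{4i}(L^\circ;\Z)=\Z_m$ vanish by fact 4, since $2(2i-1)!$ is prime to $m$. So $\xi$ is trivial.

It follows that the normal invariant of $h$, restricted to $L^\circ$, maps to zero in $[L^\circ,B\pl]$. It therefore lifts to $[L^\circ,G]$, and it vanishes by \eqref{eq:vanish}. As $\pi_{2d-1}(G/\pl)=0$, it vanishes on $L$ as well. Thus $M$ is normally cobordant to $L$. The proof of Theorem~\ref{thm:A} shows that $M$ is PL-homeomorphic to a Ricci positive manifold $M_f$, which gives the first statement.

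If $M$ is smooth, it defines an element of $[M_f,\pl/O]$. By \eqref{eq:vanish} this element comes from the top cell. Hence $M$ and $M_f$ differ by connected sum with a homotopy sphere, which gives the second statement.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bak75} A. Bak, Odd dimension surgery groups of odd torsion groups vanish, \emph{Topology} 14 (1975).

\bibitem{Bes87} A. L. Besse, \emph{Einstein manifolds}, Springer, 1987.

\bibitem{BGS97} B. Botvinnik, P. Gilkey and S. Stolz, The Gromov--Lawson--Rosenberg conjecture for groups with periodic cohomology, \emph{J. Differential Geom.} 46 (1997).

\bibitem{BGN03} C. P. Boyer, K. Galicki and M. Nakamaye, Sasakian geometry, homotopy spheres and positive Ricci curvature, \emph{Topology} 42 (2003).

\bibitem{CW87} S. Cappell and S. Weinberger, A geometric interpretation of Siebenmann's periodicity phenomenon, in \emph{Geometry and topology (Athens, Ga., 1985)}, Dekker, 1987.

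\bibitem{Che73} J. Cheeger, Some examples of manifolds of nonnegative curvature, \emph{J. Differential Geom.} 8 (1973).

\bibitem{CM11} D. Crowley and T. Macko, The additivity of the $\rho$-invariant and periodicity in topological surgery, \emph{Algebr. Geom. Topol.} 11 (2011).

\bibitem{Des25} A. Dessai, Odd-dimensional manifolds with infinitely many different geometries of positive Ricci curvature, arXiv:2511.11156.

\bibitem{DP08} C. Dur\'an and T. P\"uttmann, A minimal Brieskorn 5-sphere in the Gromoll--Meyer sphere and its applications, \emph{Michigan Math. J.} 56 (2008).

\bibitem{EMSS77} J. Ewing, S. Moolgavkar, L. Smith and R. E. Stong, Stable parallelizability of lens spaces, \emph{J. Pure Appl. Algebra} 10 (1977).

\bibitem{HM74} M. W. Hirsch and B. Mazur, \emph{Smoothings of piecewise linear manifolds}, Princeton University Press, 1974.

\bibitem{HNW25} E. Hupp, A. Naber and K.-H. Wang, Lower Ricci curvature and nonexistence of manifold structure, \emph{Geom. Topol.} 29 (2025).

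\bibitem{Ker59} M. A. Kervaire, A note on obstructions and characteristic classes, \emph{Amer. J. Math.} 81 (1959).

\bibitem{KS77} R. C. Kirby and L. C. Siebenmann, \emph{Foundational essays on topological manifolds, smoothings, and triangulations}, Princeton University Press, 1977.

\bibitem{KS96} S. Kwasik and R. Schultz, Fake spherical spaceforms of constant positive scalar curvature, \emph{Comment. Math. Helv.} 71 (1996).

\bibitem{LW54} S. Lang and A. Weil, Number of points of varieties in finite fields, \emph{Amer. J. Math.} 76 (1954).

\bibitem{Lot03} J. Lott, Some geometric properties of the Bakry--\'Emery--Ricci tensor, \emph{Comment. Math. Helv.} 78 (2003).

\bibitem{MW11} T. Macko and C. Wegner, On the classification of fake lens spaces, arXiv:0810.1196.

\bibitem{Mil66} J. Milnor, Whitehead torsion, \emph{Bull. Amer. Math. Soc.} 72 (1966).

\bibitem{Oli88} R. Oliver, \emph{Whitehead groups of finite groups}, Cambridge University Press, 1988.

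\bibitem{Per97} G. Perelman, Construction of manifolds of positive Ricci curvature with big volume and large Betti numbers, in \emph{Comparison geometry}, MSRI Publ. 30, 1997.

\bibitem{RW23} P. Reiser and D. J. Wraith, A generalization of the Perelman gluing theorem and applications, arXiv:2308.06996.

\bibitem{ST04} L. Schwachh\"ofer and W. Tuschmann, Metrics of positive Ricci curvature on quotient spaces, \emph{Math. Ann.} 330 (2004).

\bibitem{SY91} J.-P. Sha and D. Yang, Positive Ricci curvature on the connected sums of $S^n\times S^m$, \emph{J. Differential Geom.} 33 (1991).

\bibitem{Swa60} R. G. Swan, The $p$-period of a finite group, \emph{Illinois J. Math.} 4 (1960).

\bibitem{Wal99} C. T. C. Wall, \emph{Surgery on compact manifolds}, 2nd ed., American Mathematical Society, 1999.

\bibitem{Wra97} D. Wraith, Exotic spheres with positive Ricci curvature, \emph{J. Differential Geom.} 45 (1997).

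\end{thebibliography}

\end{document}
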